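\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\newcommand{\dd}{\hbox{-}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Holes and induced subdivisions of prescribed lengths\\ in graphs of very large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour asked which hole lengths are unavoidable in graphs with bounded clique number and large chromatic number, and conjectured that if all small balls have small chromatic number then such graphs contain an induced subdivision of every graph. The conjecture was recently proved, with no control of the lengths of the subdividing paths. We show that the lengths can be prescribed exactly when the chromatic number exceeds the continuum. Every such graph with finite clique number has holes of all sufficiently large lengths. If also its chromatic number exceeds the supremum of the chromatic numbers of its balls of radius three, then for some $\ell$ it contains, as an induced subgraph, every subdivision of every countable graph in which all the paths have length at least $\ell$. There is a version for every infinite cardinal. The question about hole lengths in finite graphs remains open.
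\end{abstract}

\section{Introduction}

Graphs in this paper are simple and may be infinite. We write $\chi(G)$ for the chromatic number of $G$, and $\omega(G)$ for the supremum of the sizes of its cliques. A {\em hole} is an induced cycle of length at least four. The {\em $\rho$-ball} around a vertex is the set of vertices at distance at most $\rho$ from it.

Which induced subgraphs are forced by large chromatic number, when the clique number is bounded? Scott~\cite{scott} conjectured that a subdivision of every fixed graph is forced, and this was refuted in~\cite{pawlik}. In their paper on banana trees, Scott and Seymour~\cite{bananas} proposed a repair: every multigraph is ``widespread'', that is, its long subdivisions are forced when all balls of small radius have bounded chromatic number. A proof has just appeared, in a paper of Walczak~\cite{walczak}. With the work of Chudnovsky, Scott and Seymour~\cite{strings} and Abrishami et al.~\cite{burling}, it shows that Burling graphs are the only obstruction to Scott's conjecture.

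These theorems do not tell us {\em which} subdivisions appear, and that is unknown even for cycles. Call a set $F$ of integers {\em constricting} if for every $k$, the finite graphs with clique number at most $k$ and no hole with length in $F$ have bounded chromatic number. Scott and Seymour~\cite{oddholes,consecutive} asked whether every set of positive lower density is constricting. They proved that every infinite arithmetic progression is constricting~\cite{residue}, and that triangle-free graphs of large chromatic number have holes of many consecutive lengths~\cite{consecutive}. They obtained holes of all large lengths for ``controlled'' classes, in which large chromatic number is always witnessed by a ball of fixed radius~\cite{residue}.

For subgraphs that need not be induced, much more is known. In finite graphs there are the theorems of Liu and Montgomery~\cite{liumont}. In infinite graphs, Erd\H{o}s, Hajnal and Shelah~\cite{ehs} and Thomassen~\cite{thomassen} showed that uncountable chromatic number forces cycles of all large lengths, and Halin~\cite{halin} showed that chromatic number more than an infinite cardinal $\kappa$ forces a subdivision of $K_\kappa$. We prove induced versions of these infinite theorems. The first is:

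\begin{thm}\label{holes}
Let $G$ be a graph with finite clique number and with $\chi(G)>2^{\aleph_0}$. Then there exists $\ell$ such that $G$ has a hole of every length at least $\ell$.
\end{thm}

So above the continuum, every infinite set of lengths is unavoidable. No control hypothesis is needed. The second theorem is a form of the widespread conjecture in which every length is prescribed and the graph being subdivided may be infinite.

\begin{thm}\label{exact}
Let $\kappa$ be an infinite cardinal and let $\theta\ge 2^\kappa$. Let $G$ be a graph with finite clique number and with $\chi(G)>\theta$, in which every $3$-ball has chromatic number at most $\theta$. Then there is an integer $\ell$ with the following property. For every graph $H$ with at most $\kappa$ vertices, and all integers $\ell_e\ge \ell$ $(e\in E(H))$, the graph obtained from $H$ by replacing each edge $e$ by a path of length exactly $\ell_e$ is an induced subgraph of $G$.
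\end{thm}

Note that $\ell$ does not depend on $H$. The hypotheses on cliques and balls hold, for instance, whenever $G$ has no odd cycle of length at most seven. In \ref{holes} it would not be enough to exclude infinite cliques: for an infinite cardinal $\lambda$, the incomparability graph of the product order on $\lambda\times\lambda$ has chromatic number $\lambda$ and no infinite clique~\cite{perles}, and it has no hole of length more than four.

We have not settled the density question for finite graphs, and we do not know whether \ref{holes} holds when $\chi(G)$ is merely uncountable.

Let us indicate the method. As in~\cite{bananas,walczak}, we use levellings nested inside one another. Their radii are usually unrelated, which is why the lengths are hard to control. In section 3 we continue the nesting transfinitely, and find many levellings of the {\em same} radius over one set of large chromatic number. In section 4 each of them is used once, to join two small pieces by a path of bounded length; the pieces are stars, and ``switches'' that change a length by one. That proves \ref{exact}. Sections 5 and 6 deal with graphs that have small balls of large chromatic number, and complete the proof of \ref{holes}. Several arguments adapt finite ones, and we say where they come from as we go. Apart from Ramsey's theorem and compactness, the only result we assume is the Erd\H{o}s--Rado theorem~\cite{erdosrado}:

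\begin{thm}\label{er}
If $\kappa$ is infinite, and the pairs from a set of size $(2^\kappa)^+$ are coloured with at most $\kappa$ colours, then there is a subset of size $\kappa^+$ all of whose pairs have the same colour.
\end{thm}

\section{Switches}

Two disjoint sets of vertices are {\em complete} if all edges between them are present, and {\em anticomplete} if none is. A set $A$ {\em covers} $B$ if every vertex of $B$ has a neighbour in $A$. We write $N(A)$ for the set of vertices with a neighbour in $A$, and $N[A]=A\cup N(A)$. We sometimes identify a path with its vertex set. If $G[X]$ is connected and $z\in X$, the {\em $k$th level} of $(X,z)$ is the set of vertices at distance $k$ from $z$ in $G[X]$.

Fix an infinite cardinal $\theta$. A set $X\subseteq V(G)$, or the graph $G[X]$, is {\em small} if $\chi(G[X])\le\theta$, and {\em large} otherwise. A union of at most $\theta$ small sets is small, and every large set has a large component. In particular, if $X$ is large and connected then $(X,z)$ has a large level for each $z\in X$.

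Say $G$ is {\em reduced} if it is large, $\omega(G)$ is finite, and every large set includes a clique of size $\omega(G)$. Every large graph with finite clique number has a reduced induced subgraph (take a large one with least clique number), and large induced subgraphs of reduced graphs are reduced. In a reduced graph the neighbourhood of each vertex is small, so $N[D]$ is small whenever $|D|\le\theta$.

The next lemma uses the gradings and square edges of Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd}.

\begin{thm}\label{switch}
Let $G$ be reduced, let $X$ be large and connected, let $s\in X$, and let $n\ge1$. Then there are $t\in X$, induced paths $P_0,\ldots,P_n$ of $G[X]$ between $s,t$ with $n+1$ consecutive lengths, and a large connected set $Y\subseteq X$ disjoint from these paths, such that $t$ is the unique vertex of $P_0\cup\cdots\cup P_n$ with a neighbour in $Y$.
\end{thm}
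\Proof It suffices to treat $n=1$, for then we can apply that case again to $Y\cup\{t\}$ and $t$, concatenate the paths, and repeat. Let $\omega=\omega(G)$. Let $L_0,L_1,\ldots$ be the levels of $(X,s)$, and let $L_k$ be large; thus $k\ge2$. Well-order $L_{k-1}$, and for $v\in L_k$ let $p(v)$ be its first neighbour in $L_{k-1}$. Call $v\in L_k$ {\em active} if it has a neighbour in a large connected set $Q\subseteq L_k$ such that $p(y)>p(v)$ for all $y\in Q$.
\\
\\
(1) {\em The inactive vertices of $L_k$ form a small set.}
\\
\\
Otherwise there is a large connected set $U$ of them. Let $Z$ be the set of vertices in $U$ at which $p$ takes its least value on $U$. Then $Z$ is small, so $U\setminus Z$ has a large component. Some vertex of $Z$ has a neighbour in this component, and is therefore active, a contradiction. This proves (1).

\bigskip

Let $J$ be the graph on the active vertices in which $u,v$ are adjacent if $uv\in E(G)$, $p(u)$ is nonadjacent to $v$, and $p(v)$ is nonadjacent to $u$. Suppose that $K$ is a nonempty clique of $G$ that is stable in $J$, and choose $v\in K$ with $p(v)$ greatest. For $u\in K\setminus\{v\}$, either $p(u)=p(v)$, or $p(u)$ is nonadjacent to $v$; in both cases $p(v)$ is adjacent to $u$. So $|K|<\omega$. Hence every stable set of $J$ is small in $G$. By (1), $\chi(J)>\theta$, and so some component of $J$ is large in $G$. It follows that there is a finite set $F$, connected in $J$, that includes an $\omega$-clique of $G$.

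Choose $v\in F$ with $p(v)$ greatest, and let $Q$ witness that $v$ is active. Then $Q\cap F=\emptyset$, and $p(u)$ has no neighbour in $Q$ for any $u\in F$. Let $Y'$ be a large component of $Q\setminus N(F)$. Since $Q$ is connected and meets $N(F)$, some $w\in Q\cap N(F)$ has a neighbour in $Y'$. Now $w$ is not complete to $F$, so there is an edge $ut$ of $J[F]$ with $w$ adjacent to $t$ and not to $u$. Let $Y=Y'\cup\{w\}$. Let $P_0$ be a shortest path of $G[X]$ from $s$ to $p(t)$, followed by $t$; and let $P_1$ be a shortest path of $G[X]$ from $s$ to $p(u)$, followed by $u$ and $t$. These paths are induced, they have lengths $k$ and $k+1$, and $t$ is their only vertex with a neighbour in $Y$. This proves \ref{switch}.~\bbox

\section{Many levellings of one radius}

In this section and the next, $\kappa$ is an infinite cardinal and $\theta\ge2^\kappa$. There are only countably many possible radii, so in a long enough sequence of levellings one radius must recur. The point is to arrange this while keeping a large set at the bottom.

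\begin{thm}\label{rows}
Let $G$ be large. Then there are an integer $\rho$, a large set $C$, a well-ordered set $I$ of size $\kappa$, and for each $\beta\in I$ a connected set $X_\beta$ and a vertex $z_\beta\in X_\beta$, such that for each $\beta\in I$, the $\rho$th level of $(X_\beta,z_\beta)$ includes $C$ and all the sets $X_\gamma$ with $\gamma>\beta$.
\end{thm}
\Proof Well-order $V(G)$, and call the first vertex of a nonempty set its {\em root}. For each vertex $v$ and each ordinal $\alpha<\kappa^+$ we define a connected set $X_\alpha(v)$ containing $v$; and we let $\rho_\alpha(v)$ be the distance in $G[X_\alpha(v)]$ between $v$ and the root of $X_\alpha(v)$.
\begin{itemize}
\item $X_0(v)$ is the component of $G$ containing $v$.
\item $X_{\alpha+1}(v)$ is the component containing $v$ of the $\rho_\alpha(v)$th level of $X_\alpha(v)$, measured from its root.
\item For a limit $\alpha$, $X_\alpha(v)$ is the component containing $v$ of $\bigcap_{\beta<\alpha}X_\beta(v)$.
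\end{itemize}
Some integer occurs $\kappa^+$ times in the sequence $(\rho_\beta(v):\beta<\kappa^+)$. So we may choose $\alpha(v)<\kappa^+$ such that some integer occurs $\kappa$ times in
$$\sigma(v)=(\rho_\beta(v):\beta<\alpha(v)).$$
There are only $\kappa^+\cdot 2^\kappa=2^\kappa\le\theta$ sequences of integers of length less than $\kappa^+$. Hence $\sigma$ is constant on some large set, and so on some large connected set $C$. Let $\alpha$ be the length of the common sequence.

We claim that for each $\beta\le\alpha$, the set $X_\beta(v)$ is the same for all $v\in C$, and so includes $C$. For $\beta=0$, and inductively at limits, this holds because $C$ is connected. If it holds for some $\beta<\alpha$, then $C$ lies within one level of that set, since $\rho_\beta$ is constant on $C$; so $C$ lies within one component of that level, and the claim holds for $\beta+1$.

Call the common set $X_\beta$ and its root $z_\beta$. Let $\rho$ occur $\kappa$ times in the common sequence, and let $I$ be the set of positions where it occurs. This proves \ref{rows}.~\bbox

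\section{Subdivisions with prescribed lengths}

Throughout this section $G$ is reduced and all its $3$-balls are small. Thus for each set $D$ of at most $\theta$ vertices, the vertices within distance three of $D$ form a small set. Let $\lambda=(2^\kappa)^+$; so a union of fewer than $\lambda$ small sets is small. Fix $\rho,C,I,X_\beta,z_\beta$ as in \ref{rows}. Since $C$ is large, $\rho\ge4$.

For $y\in C$ and $\beta\in I$, fix a shortest path $L_\beta(y)$ of $G[X_\beta]$ from $y$ to $z_\beta$, and let $p_\beta(y)$ be its second vertex. The paths $L_\beta(y)$ are the {\em legs} of $y$, and the vertices $p_\beta(y)$ are its {\em parents}. Let $L(y)$ be the union of the legs of $y$. We shall use the following consequence of \ref{rows}.

\begin{thm}\label{onlyparent}
The set $L_\beta(y)\setminus\{y\}$ is disjoint from $C\cup\bigcup_{\gamma>\beta}X_\gamma$, and $p_\beta(y)$ is its only vertex with a neighbour in that set.
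\end{thm}

A {\em piece} is a set $B\subseteq C$ with $|B|\le\kappa$, some of whose vertices are designated as {\em terminals}. Its {\em span} $\widehat B$ is the union of $B$ and the legs of its terminals, so $|\widehat B|\le\kappa$. The {\em parents of $B$} are the parents of its terminals. By choosing pieces one after another, we can keep the parents of each piece away from the earlier spans. The next lemma deals with the later ones.

\begin{thm}\label{free}
Let $B_i$ $(i<\lambda)$ be pieces such that for $i<j$, every terminal of $B_j$ has distance at least four from $\widehat B_i$. Let $f$ be a colouring of the pairs from $\lambda$ with finitely many colours. Then there exists $J\subseteq\lambda$ with $|J|=\kappa^+$, on whose pairs $f$ is constant, such that for all distinct $i,j\in J$, no parent of $B_i$ has a neighbour in $\widehat B_j$.
\end{thm}
\Proof Enumerate each span by ordinals less than $\kappa$. For $i<j$, let $g(i,j)$ be the least position of a vertex of $\widehat B_j$ that is adjacent to a parent of $B_i$, or $\infty$ if there is none. By \ref{er}, $f$ and $g$ are both constant on the pairs from some set $J$ of size $\kappa^+$.

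Suppose that the value of $g$ is not $\infty$, and take $i<i'<j$ in $J$. Then one vertex of $\widehat B_j$ is adjacent both to a parent of $B_i$ and to a parent of $B_{i'}$. So some terminal of $B_{i'}$ is within distance three of $\widehat B_i$, a contradiction. This gives the conclusion for $i<j$, and for $i>j$ it follows directly from the hypothesis. This proves \ref{free}.~\bbox

A {\em star} is a piece formed by $\kappa$ paths $A_i$, its {\em arms}, of bounded positive length, from a common {\em centre} $c$ to terminals $y_i$, such that for all distinct $i,j$:
\begin{itemize}
\item $A_i\setminus\{c\}$ is anticomplete to $A_j\setminus\{c\}$; and
\item no parent of $y_i$ has a neighbour in $A_j\cup L(y_j)$.
\end{itemize}
The next lemma is an infinite relative of~\cite[2.2]{bananas}.

\begin{thm}\label{star}
Every large set $X\subseteq C$ includes a star.
\end{thm}
\Proof Choose $r$ minimum such that some $r$-ball of $G[X]$ is large, and let $z$ be the centre of such a ball. Then $r\ge4$, and the vertices at distance exactly $r$ from $z$ in $G[X]$ form a large set. For each $j<\lambda$ in turn, choose $y_j$ in this set, and a path $B_j$ of $G[X]$ of length $r$ from $z$ to $y_j$, regarded as a piece with terminal $y_j$, such that for all $i<j$:
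\begin{itemize}
\item the distance in $G[X]$ between $y_j$ and $B_i$ is at least $r$; and
\item the distance in $G$ between $y_j$ and $\widehat B_i$ is at least four.
\end{itemize}
This is possible, since only a small set is excluded at each step. Let $B_j$ begin $z\dd n_j\dd m_j$. For $i<j$, the first bullet implies that $B_j\setminus\{z\}$ is disjoint from $B_i$, and that $B_j\setminus\{z,n_j\}$ is anticomplete to $B_i$. Since $n_j$ is adjacent to $z$, the only possible edges between $B_i\setminus\{z\}$ and $B_j\setminus\{z\}$ are $n_jn_i$ and $n_jm_i$.

Apply \ref{free}, with $f$ recording which of these two edges are present. The edges $n_jn_i$ are absent for $i<j$ in $J$, since there is no infinite clique. If the edges $n_jm_i$ are also absent, then any $\kappa$ of the paths $B_i$ $(i\in J)$ form a star with centre $z$. Otherwise choose $j\in J$ with $\kappa$ predecessors in $J$. For each predecessor $i$, take the path consisting of $n_j$ followed by the part of $B_i$ from $m_i$ to $y_i$. These paths form a star with centre $n_j$. This proves \ref{star}.~\bbox

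A {\em switch} is a piece formed by two induced paths $P,P'$ between vertices $s,t$, with $P'$ one edge longer than $P$, together with a path $A$ from a terminal $y\ne s$ to $s$, and a path $A'$ from $t$ to a terminal $y'\ne t$, satisfying the following, where $R=P\cup P'$.
\begin{itemize}
\item $A\setminus\{s\}$ is anticomplete to $(R\setminus\{s\})\cup A'$, and $A'\setminus\{t\}$ is anticomplete to $R\setminus\{t\}$.
\item No parent of $y$ has a neighbour in $(R\setminus\{s\})\cup A'$.
\item No parent of $y'$ has a neighbour in $A\cup R\cup L(y)$.
\end{itemize}
We call $y$ its {\em entry}, $y'$ its {\em exit}, $A,A'$ its {\em arms}, and $R$ its {\em core}. The parents of $y$ are allowed to have neighbours in $L(y')$.

\begin{thm}\label{getswitch}
Every large set $X\subseteq C$ includes a switch.
\end{thm}
\Proof We may assume that $X$ is connected. Choose $y\in X$, and let $X'$ be a large component of $X\setminus N[L(y)]$. Let $A$ be a shortest path of $G[X]$ from $y$ to a vertex $s$ with a neighbour in $X'$. Then $s\ne y$, $A$ is disjoint from $X'$, and $A\setminus\{s\}$ is anticomplete to $X'$. Apply \ref{switch} to $X'\cup\{s\}$ and $s$ with $n=1$, obtaining $t,P,P'$ and $Y\subseteq X'$. Choose $y'\in Y$ at distance at least three from $A\cup P\cup P'\cup L(y)$, and let $A'$ be a path from $t$ to $y'$ in $G[Y\cup\{t\}]$. This is a switch, and this proves \ref{getswitch}.~\bbox

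Since passing to a large induced subgraph preserves the hypotheses of \ref{exact}, that theorem follows from the next.

\begin{thm}\label{exact2}
There exists $\ell$ such that for every graph $H$ with at most $\kappa$ vertices, and all integers $\ell_e\ge\ell$ $(e\in E(H))$, some induced subgraph of $G$ is obtained from $H$ by replacing each edge $e$ by a path of length $\ell_e$.
\end{thm}
\Proof For each $j<\lambda$ in turn, use \ref{star} and \ref{getswitch} to choose a star and a switch, both at distance at least four from the spans of all those chosen earlier. Apply \ref{free} to the pieces formed by uniting the $j$th star with the $j$th switch. From each resulting index we retain only the star or only the switch, and we use the pigeonhole principle to bound their lengths. We obtain an integer $N$, and $\kappa$ stars and $\kappa$ switches, such that:
\\
\\
(1) {\em These pieces are pairwise anticomplete, and no parent of one of them has a neighbour in the span of another. All their arms, and all the paths $P,P'$ of the switches, have length at most $N$.}
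\\
\\
Let $M=3N+2\rho$ and $\ell=(2M+2)M$, and let $H$ and the numbers $\ell_e$ be given. Assign a different star to each vertex of $H$. To each edge $e$ assign one arm of the star at each of its ends, $\ell_e$ switches, and $\ell_e+1$ indices $\beta_0>\beta_1>\cdots>\beta_{\ell_e}$ from $I$. We can do so without assigning any arm, switch or index twice.

Take arms in two different pieces, with terminals $y_1,y_2$, and an index $\beta$. The union of the two arms, $L_\beta(y_1)$ and $L_\beta(y_2)$ is connected, since both legs contain $z_\beta$. So it includes an induced path, of length at most $2N+2\rho$, between the non-terminal ends of the two arms. Fix such a path, and call it their {\em $\beta$-link}.

Let $e=uv$ be an edge of $H$. For $0\le m\le\ell_e$, form a route from the centre of the star at $u$ to the centre of the star at $v$, as follows. List the star at $u$, the first $m$ switches assigned to $e$, and the star at $v$, in this order. Join consecutive pieces by links with indices $\beta_0,\ldots,\beta_m$ in turn, using the assigned arms of the stars, arriving at each switch by its entry arm and leaving by its exit arm. Cross each switch by its shorter path $P$. Let $T_m$ be the length of this route. Then
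$$m<T_m\le(m+1)M,$$
and $T_{m+1}-T_m\le2M$ for $m<\ell_e$. Choose $m$ maximum with $T_m\le\ell_e$. Then $m<\ell_e$, so $T_{m+1}>\ell_e$. Hence $\ell_e-T_m<2M$; and since $(m+2)M>\ell$, we have $m>2M$. We may therefore replace $P$ by $P'$ in $\ell_e-T_m$ of the switches, obtaining a route of length exactly $\ell_e$.

Do this for every edge of $H$. Distinct links have distinct indices, so by (1) and \ref{onlyparent} their interiors are pairwise disjoint, and disjoint from the centres and cores. Thus the routes and the centres form the required subdivision of $H$.
\\
\\
(2) {\em This subdivision is induced.}
\\
\\
Suppose that two of its vertices $a,b$ are joined by an edge of $G$ that is not in the subdivision. They do not both belong to one link, or to one chosen path $P$ or $P'$, because those paths are induced. If $a,b\in C$, then by (1) they lie in the same piece, contrary to the first bullet in the definition of a star or a switch.

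So we may assume that $a\notin C$. Then $a$ lies on a $\beta$-link for some $\beta$. Each index is used at most once, so, exchanging $a,b$ if necessary, we may assume that either $b\in C$, or $b$ lies on a leg used by a $\gamma$-link with $\gamma>\beta$. By \ref{onlyparent}, $a=p_\beta(y)$, where $y$ is one of the two terminals that define the $\beta$-link. Let $B$ be the piece containing $y$. By (1), $b$ does not belong to the span of any other piece. So either $b\in B$, or $b$ is on the leg used by a terminal of $B$ other than $y$. Also, if $b$ is in the arm of $y$ then it is on the $\beta$-link, which we have excluded.

If $B$ is a star, or $y$ is the exit of a switch, this contradicts the condition on the parents of $y$. So $y$ is the entry of a switch, and the condition on its parents shows that $b\notin B$. Thus $b$ is on the leg used by the exit of that switch. But that leg has index less than $\beta$, because the indices decrease along each route, a contradiction. This proves (2), and hence proves \ref{exact2}.~\bbox

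\section{Balls of radius three}

From now on $\theta=2^{\aleph_0}$. To prove \ref{holes} we must handle graphs in which no large induced subgraph has all its $3$-balls small. The first case is when the $2$-balls are small. Here we can grow a path in steps of bounded length, and close it into a hole after every step. A related argument for finite graphs appears in~\cite{consecutive}.

\begin{thm}\label{three}
Let $G$ be reduced, with all its $2$-balls small, and suppose that every large induced subgraph of $G$ has a large $3$-ball. Then $G$ has holes of all sufficiently large lengths.
\end{thm}
\Proof Choose a vertex with a large $3$-ball, and let $L_i$ be the set of vertices at distance $i$ from it. Let $X$ be a large component of $L_3$. Call $x\in X$ {\em rich} if the $3$-ball around $x$ in $G[X]$ is large. The vertices of $X$ that are not rich form a small set, since otherwise the subgraph they induce would have a large $3$-ball.

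Let $s\in L_2$ have a neighbour in $X$. Apply \ref{switch} to $X\cup\{s\}$ and $s$, obtaining $t$, $P_0,\ldots,P_6$ and $Y\subseteq X$. Let $F_0=P_0\cup\cdots\cup P_6$. Choose a rich vertex $x_1\in Y$ at distance at least three from $F_0$, and let $Q_0$ be a path from $t$ to $x_1$ in $G[Y\cup\{t\}]$.

For $i=1,2,\ldots$ in turn, let $F_i=F_{i-1}\cup Q_{i-1}$, which is finite and contains $x_i$. Choose a rich vertex $x_{i+1}$ in the $3$-ball around $x_i$ in $G[X]$, at distance at least three in $G$ from $F_i$. Let $Q_i$ be obtained from a three-edge path of $G[X]$ between $x_i,x_{i+1}$ by deleting $x_i$. Then $Q_i$ is disjoint from $F_i$. Every vertex of $Q_i$ is within distance one of $x_i$ or $x_{i+1}$, so $Q_i$ is anticomplete to $F_{i-1}$.

For $i\ge2$, let $p_i\in L_2$ be adjacent to $x_i$. Then $p_i$ is anticomplete to $F_{i-1}$, and in particular to $s$. Let $R_i$ be a shortest path from $t$ to $p_i$ in $G[Q_0\cup\cdots\cup Q_{i-1}\cup\{p_i\}]$, and let $S_i$ be a shortest path from $p_i$ to $s$ with interior in $L_0\cup L_1$. For $0\le j\le6$, the union $P_j\cup R_i\cup S_i$ is a hole. So for each $i$ we have holes of seven consecutive lengths; let the least be $h_i$.

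The path $R_i$ meets each of $Q_0,\ldots,Q_{i-1}$, so $h_i\to\infty$. Its penultimate vertex lies in $Q_{i-1}$, and from there we can reach $p_{i+1}$ through $Q_{i-1}\cup Q_i$ in at most six steps. So $R_{i+1}$ is at most five edges longer than $R_i$. Each $S_i$ has length between two and four. Hence $h_{i+1}\le h_i+7$, and every integer at least $h_2$ is the length of a hole. This proves \ref{three}.~\bbox

\section{Balls of radius two}

This section adapts the cables, multicovers and ticks of Chudnovsky, Scott and Seymour~\cite{longholes}, which were used to find holes of given length in~\cite{residue}. We cannot quote those results, because our small sets need not have finite chromatic number.

Say a set $A$ is {\em wide} if $N(A)$ is large. A union of finitely many sets that are not wide is not wide. For a reduced graph $G$, let $\xi(G)$ be the maximum size of a clique whose set of common neighbours is wide (the empty clique qualifies). Passing to a large induced subgraph cannot increase $\xi$. Say $G$ is {\em steady} if it is reduced and all its large induced subgraphs have the same value of $\xi$. Every reduced graph has a steady induced subgraph.

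A {\em multicover of length $m$} consists of vertices $x_1,\ldots,x_m$, sets $Y_1,\ldots,Y_m$ and a large set $C$, all pairwise disjoint, such that for each $i$:
\begin{itemize}
\item $x_i$ is complete to $Y_i$, and anticomplete to $C$ and to $\{x_j\}\cup Y_j$ for all $j\ne i$;
\item $Y_i$ covers $C$; and
\item for each $w\in Y_i$, the set $Y_i\cap N(w)$ is not wide.
\end{itemize}
A {\em refinement} of it is a multicover obtained by discarding some indices and replacing $C$ and the sets $Y_i$ by subsets.

\begin{thm}\label{cable}
Let $G$ be steady, with $\xi(G)\ge1$. Then either $G$ has a hole of every length at least five, or it has multicovers of every finite length.
\end{thm}
\Proof Let $\xi=\xi(G)$.
\\
\\
(1) {\em For every $m$ there are cliques $K_1,\ldots,K_m$ of size $\xi$, sets $N_1,\ldots,N_m$ and a large set $C$, all pairwise disjoint, and sets $Y_i\subseteq N_i$ covering $C$, with the following properties. Each $K_i$ is complete to $N_i$, and anticomplete to $C$ and to $K_j\cup N_j$ for all $j>i$. For all $i<j$, either
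\begin{itemize}
\item[{\rm(a)}] some vertex of $K_j$ is anticomplete to $Y_i$; or
\item[{\rm(b)}] $Y_i$ is complete to $K_j$, and every vertex of $N_j$ has a neighbour in $N_i$ that is not complete to $K_j$ and is anticomplete to $C$ and to $K_k\cup N_k$ for all $k>j$.
\end{itemize}}
\noindent
For $m=0$ take $C=V(G)$. Given the sets for $m$, we construct those for $m+1$. Say $v\in C$ is {\em $i$-full} if $Y_i\cap N(v)$ is wide. Choose a large set $C'\subseteq C$ such that for each $i\le m$, all or none of its vertices are $i$-full. Since $G$ is steady, there is a $\xi$-clique $K\subseteq C'$ whose set $N$ of common neighbours in $C'$ is wide in $G[C']$. Let $D=(C'\cap N(N))\setminus N[K]$; then $D$ is large.

For $i=1,\ldots,m$ in turn we shrink $Y_i$ and $D$. If for some $x\in K$ the set $Y_i\setminus N(x)$ covers a large subset of $D$, replace $Y_i$ and $D$ by these two sets. This gives (a) for the pair $i,m+1$.

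Otherwise, let $Z$ be the set of vertices in $Y_i$ that are not complete to $K$. Then $D\cap N(Z)$ is small, so $Y_i\setminus Z$ is wide. Thus the vertices of $K$ are $i$-full, and hence so is each $n\in N$. The common neighbours of the clique $K\cup\{n\}$ do not form a wide set, by the definition of $\xi$. Therefore $n$ has a neighbour in $Z$. Replace $Y_i$ by $Y_i\setminus Z$, and $D$ by $D\setminus N(Z)$. This gives (b) for the pair $i,m+1$.

Finally put $K_{m+1}=K$ and $N_{m+1}=Y_{m+1}=N$, and replace $C$ by $D$. All the new sets lie in the old $C$, so the earlier conditions still hold. This proves (1).

\bigskip

Number the vertices of each $K_j$. Colour each pair $i<j$ with the number of a vertex as in (a) if there is one, and with an extra colour otherwise. By Ramsey's theorem we may assume that for arbitrarily large $m$ all pairs have one fixed colour. Suppose that this colour is a number, and let $x_j$ be the vertex of $K_j$ with that number. Then the vertices $x_j$, the sets $Y_j$ and $C$ form a multicover. Its last condition holds because $Y_j\cap N(w)$ is complete to the clique $K_j\cup\{w\}$.

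So we may assume that (b) holds for all pairs, for every $m\ge2$. Choose $n_m\in N_m$. For $j=m-1,\ldots,1$, let $n_j\in N_j$ be a neighbour of $n_{j+1}$ as given by (b). Choose $x_1\in K_1$, and choose $x_m\in K_m$ nonadjacent to $n_{m-1}$. For each $j$, the neighbours of $n_j$ in $Y_1$ are complete to $K_j\cup\{n_j\}$, and so do not form a wide set. Since $Y_1$ is wide, some $a\in Y_1$ is adjacent to none of $n_1,\ldots,n_m$. Also $a\ne n_1$, because $n_1$ is not complete to $K_2$. Then
$$x_1\dd n_1\dd n_2\dd\cdots\dd n_m\dd x_m\dd a\dd x_1$$
is a hole of length $m+3$. This proves \ref{cable}.~\bbox

\begin{thm}\label{multicover}
Let $G$ be reduced, with multicovers of every finite length. Then $G$ has a hole of every length at least twelve.
\end{thm}
\Proof Let $\omega=\omega(G)$. The {\em rank} of a multicover is the clique number of the union of its sets $Y_i$. Choose $q$ minimum such that there are arbitrarily long multicovers of rank at most $q$, and choose $m_0\ge1$ such that every multicover of length $m_0$ has rank at least $q$.
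\\
\\
(1) {\em For every multicover, in the notation above, there is an $\omega$-clique $K\subseteq C$ such that some large subset of $C$ is covered by each of the sets $Y_i\setminus N(K)$.}
\\
\\
Suppose not. Then for any finitely many $\omega$-cliques in $C$, we can choose $y\in C$ such that for each of these cliques $K$, there exists $i$ with every neighbour of $y$ in $Y_i$ belonging to $N(K)$. Let $p_i\in Y_i$ be adjacent to $y$, for $1\le i\le m$. The sets $N(p_1),\ldots,N(p_m)$ include no $\omega$-clique, and their union meets each of the given cliques. By compactness there are $T_1,\ldots,T_m\subseteq C$, none including an $\omega$-clique, whose union meets every $\omega$-clique in $C$. But each $T_i$ is small, so $C\setminus(T_1\cup\cdots\cup T_m)$ is large and includes an $\omega$-clique, a contradiction. This proves (1).
\\
\\
(2) {\em For every $k$, every sufficiently long multicover of rank at most $q$ has a refinement of length $k$ with the following property. There are adjacent $u,v$ in the original set $C$, and for each retained index $i$ there are $a_i,b_i$ in the original set $Y_i$, such that:
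\begin{itemize}
\item $a_i$ is adjacent to $u$ and not to $v$, and $b_i$ is adjacent to $v$ and not to $u$;
\item the vertices $a_i$ are pairwise nonadjacent, and $a_ib_j$ is an edge either for all $i<j$ or for no $i<j$; and
\item the set $W$ consisting of $u,v$ and the vertices $a_i,b_i$ is anticomplete to the new sets $C$ and $Y_i$.
\end{itemize}}
\noindent
Let $K$ be as in (1). For each $i$ choose $a_i\in Y_i$ with $N(a_i)\cap K$ maximal. Some $v_i\in K$ is nonadjacent to $a_i$; let $b_i\in Y_i$ be adjacent to $v_i$. By maximality, some $u_i\in K$ is adjacent to $a_i$ and not to $b_i$. By the pigeonhole principle and Ramsey's theorem, we can retain $4m_0k$ indices for which the pairs $(u_i,v_i)$ all equal one pair $(u,v)$ and the second bullet holds. Replace each $Y_i$ by $Y_i\setminus N(K)$, which contains neither $a_i$ nor $b_i$, and replace $C$ by the large set given by (1).

Now consider in turn each pair $(w,j)$, where $w$ is one of the vertices $a_i,b_i$ and $j$ is a retained index. If $Y_j\setminus N(w)$ covers a large subset of $C$, replace $Y_j$ and $C$ by these two sets. Otherwise call $(w,j)$ {\em bad}, replace $Y_j$ by $Y_j\cap N(w)$, and delete from $C$ the small set that it fails to cover. The pairs $(a_j,j)$ and $(b_j,j)$ are not bad, by the last condition in the definition of a multicover.

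Each $w$ is in fewer than $m_0$ bad pairs. For otherwise $m_0$ of the final sets $Y_j$ would be complete to $w$, and since $w$ belongs to one of the original sets $Y_i$, they would give a multicover of length $m_0$ and rank less than $q$. So the digraph with an edge from $i$ to $j$ when $(a_i,j)$ or $(b_i,j)$ is bad has outdegree less than $2m_0$. Its underlying graph is therefore $4m_0$-colourable, and has a stable set of size $k$. Retain these $k$ indices, and delete $N[W]$ from $C$. This proves (2).

\bigskip

In the situation of (2), let $i<j$ be retained indices. Then $x_i\dd a_i\dd u\dd a_j\dd x_j$ is an induced path of length four. One of $x_i\dd a_i\dd u\dd v\dd b_j\dd x_j$ and $x_i\dd a_i\dd b_j\dd x_j$ is also an induced path, of length $4+\varepsilon$, where $\varepsilon\in\{1,-1\}$ does not depend on $i,j$. No other vertex $x_h$ has a neighbour in either path. Call $\varepsilon$ the {\em sign} of $W$.

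Let $\ell\ge12$. Starting with a long enough multicover of rank at most $q$, apply (2) $2\ell$ times, each time to the refinement last obtained, and finish with $\ell$ indices, say $1,\ldots,\ell$. The resulting sets $W$ are pairwise anticomplete, and $\ell$ of them have the same sign $\varepsilon$. Write $\ell=4t+\varepsilon h$, where $3\le t\le\ell$ and $0\le h\le3$. Join $x_1,\ldots,x_t$ in cyclic order by paths through $t$ different sets $W$ of sign $\varepsilon$, using $h$ paths of length $4+\varepsilon$ and $t-h$ of length four. This is a hole of length $\ell$, and proves \ref{multicover}.~\bbox

We can now prove \ref{holes}, which we restate.

\begin{thm}\label{holes2}
Every graph with finite clique number and with chromatic number more than $2^{\aleph_0}$ has holes of all sufficiently large lengths.
\end{thm}
\Proof We may assume that the graph $G$ is steady. If $\xi(G)\ge1$, the result follows from \ref{cable} and \ref{multicover}. If $\xi(G)=0$, then all $2$-balls of $G$ are small. In that case, if some large induced subgraph has all its $3$-balls small, we apply \ref{exact} to it, with $\kappa=\aleph_0$ and $H=K_3$; and otherwise we apply \ref{three}. This proves \ref{holes2}.~\bbox

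\section{Smaller chromatic number}

The arguments of sections 2, 5 and 6 work for every infinite $\theta$. The continuum enters only through \ref{rows} and \ref{er}, so those are the steps to replace if \ref{holes} is to hold for all graphs with finite clique number and uncountable chromatic number.

For finite graphs the obstacle is again \ref{rows}. Each levelling may halve the chromatic number, so only boundedly many can be nested, and their radii may all be of different orders of magnitude. We do not know how to overcome this. In particular we do not know whether every set of positive lower density is constricting, or even whether the sum of the reciprocals of the hole lengths must tend to infinity with the chromatic number when the clique number is bounded.

\end{document}
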